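\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\UU}{\mathcal U}
\newcommand{\unit}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cst}{\mathrm{cst}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sl}{\mathrm{Slot}}
\newcommand{\comma}[2]{#1\mathbin{\downarrow}#2}
\newcommand{\ccprod}[1]{{\textstyle\prod^{\mathrm{cocart}}_{#1}}}
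\newcommand{\defeq}{:\equiv}

\title{The cocartesian Yoneda Lemma along initial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Yoneda Lemma for cocartesian families in simplicial type theory from Rezk bases to arbitrary types, and ask whether it persists when an initial element is replaced by an arbitrary initial map. We show that this statement holds in simplicial objects in every $\infty$-topos, that over an irreversible interval it is equivalent to a single principle about images, and that it is independent of simplicial type theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}

\subsubsection{Directed arrow induction}
In the simplicial type theory of Riehl and Shulman~\cite{RS17}, a directed interval equips every type with arrows, and $(\infty,1)$-categories appear as the Rezk types. Diagrams of $\infty$-groupoids become covariant families. Diagrams of $(\infty,1)$-categories become the cocartesian families of Buchholtz and Weinberger~\cite{BW}. The main theorem of~\cite{BW} states that for a Rezk type $B$, an element $b:B$, and a cocartesian family $Q$ over the coslice $\comma bB$, the evaluation map
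\[ \ev_{\id_b}:\ccprod{\comma bB}Q\longrightarrow Q(\id_b) \]
on cocartesian sections is an equivalence. This is a directed form of based path induction. Since path induction is available in every type, one may ask whether $B$ has to be Rezk.

\subsubsection{From initial elements to initial maps}
The evaluation map is restriction along $\id_b:\unit\to\comma bB$, and the same question makes sense for any map $j:A\to B$. Call $j$ \emph{initial} if restricting sections along $j$ is an equivalence for all covariant families over $B$. Call it \emph{cocartesian-initial} if
\[ j^*:\ccprod BQ\longrightarrow\ccprod A(Q\circ j) \]
is an equivalence for all cocartesian families $Q$ over $B$. Covariant families are cocartesian, so the second property implies the first. The widest possible range for the Yoneda Lemma is therefore
\begin{equation}\label{eq:Y}\tag{Y}
\text{every initial map between arbitrary types is cocartesian-initial.}
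\end{equation}

For functors of $(\infty,1)$-categories in classical foundations this is known: cocartesian sections compute limits, and restriction along an initial functor preserves limits~\cite[Sections 3.3.3 and 4.1.1]{HTT}. One can also argue by discarding the non-cocartesian arrows of the total category, which leaves a left fibration. That operation is not stable under substitution, so it is unavailable in a type theory without modalities. We show that \eqref{eq:Y} is nevertheless valid in all the intended models, and that the axioms do not suffice to prove it.

\subsection{Contributions}
We work in homotopy type theory with a totally ordered interval, denoted sHoTT.
\begin{enumerate}
\item The Yoneda Lemma for cocartesian families holds over \emph{every} type. Moreover, it characterizes the cocartesian families among the isoinner ones (Theorem~\ref{thm:yoneda}).
\item For every initial map $j$, restriction $j^*$ is fully faithful (Proposition~\ref{prop:ff}). Over a Segal base we determine its image (Theorem~\ref{thm:segal}).
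\item Assume the interval has no arrow from $1$ to $0$. Then \eqref{eq:Y} is equivalent to its special case $B=\unit$. It is also equivalent to the \emph{image principle}: a map into a Rezk type that inverts all arrows has discrete image (Theorem~\ref{thm:main}).
\item Statement \eqref{eq:Y} holds in simplicial objects in every Grothendieck $\infty$-topos, for all types in all contexts (Theorem~\ref{thm:standard}).
\item Statement \eqref{eq:Y} is not derivable in sHoTT. There is a presheaf model in which it fails with $A$ a Rezk type and $B=\unit$ (Theorem~\ref{thm:indep}).
\end{enumerate}
The first two results need no additional axiom. The last concerns the theory without modalities, and we make no claim about its modal extensions.

\subsection{Structure of the paper}
Section~\ref{sec:expo} fixes the setting. Section~\ref{sec:cocart} establishes the facts about cocartesian families that we need, without assumptions on the base. The Yoneda Lemma over arbitrary types is proved in Section~\ref{sec:yoneda} and extended to initial maps in Section~\ref{sec:initial}. Section~\ref{sec:models} treats the models. Everything before Section~\ref{ssec:standard} is internal to sHoTT.

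\subsection{Related work}
The synthetic Yoneda Lemma is due to Riehl--Shulman for covariant families over Segal types~\cite[Section 9]{RS17}, and to Buchholtz--Weinberger for cocartesian families over Rezk types~\cite[Section 7]{BW}. The latter builds on Riehl--Verity~\cite[Section 5.7]{RV}. Weinberger has given a two-sided version~\cite{Wei}, and Lossin a formalization of cocartesian families~\cite{Los}. Cocartesian fibrations of categories internal to an $\infty$-topos are studied semantically by Martini~\cite{Mar}.

The closest later work is by Gratzer--Weinberger--Buchholtz, who add modalities and further axioms to the type theory. They construct a category of spaces~\cite{GWB24}, prove Quillen's Theorem~A~\cite[Theorem 5.13]{GWB25}, and construct a category of categories together with straightening~\cite{GWB26}. Their Theorem~A concerns $\flat$-annotated functors between categories, whereas our maps may have arbitrary types as domain and codomain and may depend on any context. On the other hand, their theorem tests contractibility only at $\flat$-annotated objects, so it does not follow from our Theorem~\ref{thm:segal}. Sattler--W\"arn~\cite{SW} construct universal cocartesian fibrations in an axiomatic setting that provides cores and wide subcategories. We use none of these tools.

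Models of simplicial type theory other than simplicial objects were constructed by Rasekh~\cite{Ras}, and Bakke--Sterling--Williams--Ye~\cite{BSWY} separate the Segal condition from a natural strengthening. We have not found the image principle or the model of Section~\ref{ssec:presheaf} in the literature.

Several of our methods are borrowed. The construction in Section~\ref{ssec:join} is a directed variant of Milnor's infinite join~\cite{Mil}, whose relation to images in type theory is due to Rijke~\cite{Rij}. A different directed join appears in~\cite{SW}. The choice principle of Section~\ref{ssec:choice} is an analogue of the local choice of Cherubini--Coquand--Hutzler~\cite{CCH}, which Williams has extended to other topologies~\cite{Wil}. Phoa's principle comes from synthetic domain theory, cf.~\cite{SY}.

\section{Exposition of the type-theoretic setting}\label{sec:expo}

We fix the formal system and collect the results of~\cite{RS17,BW} that we use. The section ends with a criterion for covariance which will be applied repeatedly.

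\subsection{Simplicial type theory}
By sHoTT we mean homotopy type theory~\cite{HoTT}, with univalent universes and the usual higher inductive types, together with a set $\I$ carrying a total order with least element $0$ and greatest element $1\neq0$. We write $\wedge$ and $\vee$ for minimum and maximum. Treating the interval as an ordinary type is suggested in~\cite[Section 2.4]{BW} and adopted in~\cite{GWB25,dJKL}. We do not assume that $\I$ is Segal. Types range over a fixed but arbitrary universe $\UU$, and ``or'' and $\exists$ are propositionally truncated.

The simplex $\Delta^n$ consists of the tuples $t_1\ge\dots\ge t_n$ in $\I$. For $(t,s):\Delta^2$, the horn $\Lambda^2_1$ is cut out by ``$s=0$ or $t=1$'', and $\Lambda^2_0$ by ``$s=0$ or $s=t$''. The \emph{first edge}, \emph{second edge}, and \emph{diagonal} of a $2$-simplex $\sigma$ are $\sigma(-,0)$, $\sigma(1,-)$, and $t\mapsto\sigma(t,t)$. A union of two subtypes is their pushout along the intersection, and an increasing union of subtypes is their sequential colimit.

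An \emph{arrow} in $B$ is a map $u:\I\to B$. For $a\le b$ in $\I$ we put
\[ u_{a,b}\defeq\lambda r.\,u(a\vee(r\wedge b)), \]
an arrow from $u(a)$ to $u(b)$. Then $u_{0,1}=u$, and $u_{a,a}$ is the constant arrow $\id_{u(a)}$. A \emph{dependent arrow} of a family $P$ over $u$ is a section of $P\circ u$. Fixing endpoints gives the types $\hom_B(b,b')$ and $\hom_u(e,e')$, whose boundary identifications we leave implicit. For $j:A\to B$ we write
\[ \comma jb\defeq\sum_{a:A}\hom_B(ja,b),\qquad \comma Bb\defeq\sum_{x:B}\hom_B(x,b),\qquad \comma bB\defeq\sum_{x:B}\hom_B(b,x). \]

\subsection{Synthetic higher categories}
A type $C$ is \emph{Segal} if $C^{\Delta^2}\to C^{\Lambda^2_1}$ is an equivalence. It is \emph{Rezk} if moreover the constant-map inclusion $\cst:C\to C^\I$ is an embedding whose image consists of the isomorphisms. It is \emph{discrete} if $\cst:C\to C^\I$ is an equivalence. We use the following facts from~\cite[Sections 5--10]{RS17} and their immediate consequences.
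\begin{itemize}
\item[(R1)] Discrete types are Rezk. They include the propositions and are closed under products and subtypes. Rezk types are closed under products.
\item[(R2)] The hom-types of a Segal type are discrete. Hence so are the identity types of a Rezk type.
\item[(R3)] A subtype of a Rezk type $C$ is Rezk if it is Segal. It is discrete if all of its arrows are invertible in $C$.
\item[(R4)] An arrow $k:x\to y$ in a Segal type is invertible if and only if $-\circ k:\hom(y,z)\to\hom(x,z)$ is an equivalence for all $z$.
\end{itemize}

\begin{defn}[Inverting maps, weakly contractible types]
A map $f:X\to C$ into a Rezk type is \emph{inverting} if it sends every arrow of $X$ to an isomorphism. A type $W$ is \emph{weakly contractible} if $\cst:D\to D^W$ is an equivalence for every discrete type $D$.
\end{defn}

The interval is weakly contractible, and weakly contractible types are closed under dependent sums. A weakly contractible type $W$ is merely inhabited, as one sees by taking $D=\|W\|$. By (R2), $\cst:C\to C^W$ is an embedding for every Rezk type $C$. Thus being \emph{constant}, that is, equal to some $\cst(c)$, is a proposition about maps $W\to C$.

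\begin{defn}[Contractions]
A \emph{contraction of $Y$ from $y_0$} is a function $H:\prod_{y:Y}\hom_Y(y_0,y)$ with $H(y_0)=\id_{y_0}$. A \emph{contraction to $y_0$} is defined dually.
\end{defn}

If $Y$ has a contraction of either kind, then every inverting map $f$ on $Y$ equals $\cst(f y_0)$. In particular, $Y$ is weakly contractible.

\begin{expl}\label{ex:contr}
Initial and terminal elements give contractions. The shapes $\Delta^2$ and $\Lambda^2_0$ contract from $(0,0)$ by $H(t,s)(r)=(t\wedge r,s\wedge r)$. For \emph{any} type $B$, the coslice $\comma bB$ contracts from $\id_b$ by $H(u)(t)=u_{0,t}$, and the slice $\comma Bb$ contracts to $\id_b$ by $H(u)(t)=u_{t,1}$.
\end{expl}

\subsection{Covariant families}
A family $D:B\to\UU$ is \emph{covariant} if $\ev_0:\prod_{t:\I}D(ut)\to D(u0)$ is an equivalence for every arrow $u$. Taking $u$ constant shows that its fibers are discrete. The following criterion is modeled on the coercion operations of cubical type theory, cf.~\cite{WL}.

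\begin{lem}[Covariance from transport]\label{lem:transport}
Let $D:B\to\UU$ have discrete fibers. Suppose we are given maps $u_*:D(u0)\to D(u1)$ for all arrows $u$, such that every $(\id_b)_*$ is an equivalence. Then $D$ is covariant.
\end{lem}

\begin{proof}
After precomposing $u_*$ with the inverse of $(\id_{u0})_*$, we may assume $(\id_b)_*=\id$. Fix $u$ and define $\ell:D(u0)\to\prod_tD(ut)$ by $\ell(d)(t)\defeq(u_{0,t})_*d$. Then $\ev_0\circ\ell=\id$. For $f:\prod_tD(ut)$ and $t:\I$, the map
\[ s\longmapsto(u_{s\wedge t,\,t})_*\,f(s\wedge t) \]
is an arrow in $D(ut)$ from $\ell(f0)(t)$ to $f(t)$. As $D(ut)$ is discrete, it yields an identification of its endpoints. Hence $\ell\circ\ev_0=\id$.
\end{proof}

\begin{lem}[Sections from contractions]\label{lem:covcontr}
If $Y$ has a contraction $H$ from $y_0$ and $D$ is covariant over $Y$, then $\ev_{y_0}:\prod_YD\to D(y_0)$ is an equivalence.
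\end{lem}

\begin{proof}
Send $d$ to the section whose value at $y$ is the endpoint of the unique lift of $H(y)$ starting at $d$. Its value at $y_0$ is $d$, since $H(y_0)=\id_{y_0}$. For any section $\alpha$, the lift of $H(y)$ starting at $\alpha(y_0)$ is $\alpha\circ H(y)$. This gives the other round trip.
\end{proof}

\section{Cocartesian families over arbitrary types}\label{sec:cocart}

Cocartesian families are defined in~\cite[Section 5]{BW} over any base, but their theory is developed there over Rezk types. We show that uniqueness of lifts and cancellation survive when arrows of the base cannot be composed. As in~\cite[Section 3]{GWB26}, it helps to compare cocartesian arrows with locally cocartesian ones.

\subsection{Cocartesian arrows}
A family $P:B\to\UU$ is \emph{inner} if, for every $\sigma:\Delta^2\to B$, restricting sections of $P\circ\sigma$ to $\Lambda^2_1$ is an equivalence. It is \emph{isoinner} if in addition its fibers are Rezk.

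Let $P$ be inner, and let $\sigma$ have first edge $u$, second edge $v$, and diagonal $w$. Consecutive dependent arrows $f$ over $u$ and $g$ over $v$ then have a composite $g\circ_\sigma f$ over $w$. For the degenerate simplex $\sigma_u(t,s)\defeq u(t)$ we drop the subscript. Thus $k\circ f$ denotes the composite of $f$ with an arrow $k$ of the fiber $P(u1)$.

\begin{defn}[Cocartesian arrows, cf.~{\cite[Section 5.1]{BW}}]
A dependent arrow $f:\hom_u(e,e')$ in an inner family is \emph{cocartesian} if
\begin{equation}\label{eq:cocart}
-\circ_\sigma f:\hom_v(e',z)\longrightarrow\hom_w(e,z)
\end{equation}
is an equivalence for every $2$-simplex $\sigma$ with first edge $u$ and every $z:P(\sigma(1,1))$. It is \emph{locally cocartesian} if this holds for $\sigma=\sigma_u$.
\end{defn}

The fibers of \eqref{eq:cocart} are the types of fillers of $\Lambda^2_0$-horns, so this agrees with the definition in~\cite{BW}. The proof of the next lemma is the prism argument of~\cite[Section 5]{RS17}, carried out in a family.

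\begin{lem}[Local cancellation]\label{lem:cancel}
Let $P$ be inner. Consider a dependent $2$-simplex over $\sigma$ with first edge $f$, second edge $g$, and diagonal $h$. For every arrow $k$ of $P(\sigma(1,1))$ starting at $g(1)$ we have
\[ (k\circ g)\circ_\sigma f=k\circ h. \]
Consequently, if \eqref{eq:cocart} is an equivalence for this $\sigma$ and all $z$, then $g$ is locally cocartesian if and only if $h$ is.
\end{lem}

\begin{proof}
Let $\tau(t_1,t_2,t_3)\defeq\sigma(t_1,t_2)$, and let $K\subseteq\Delta^3$ be the union of the faces $t_3=0$ and $t_1=1$. The given simplex and the simplex witnessing $k\circ g$ agree on the edge $g$. So they define a section $G$ of $P\circ\tau$ over $K$. For $r:\I$, the map
\[ m_r:\Delta^2\to\Delta^3,\qquad m_r(t,s)\defeq(t\vee r,\ s\vee(t\wedge r),\ s\wedge r) \]
sends $\Lambda^2_1$ into $K$. Let $G_r$ be the filler of the horn $G\circ m_r$. Since $m_{t_2}(t_1,t_3)=(t_1,t_2,t_3)$ on $\Delta^3$, the formula $G'(t_1,t_2,t_3)\defeq G_{t_2}(t_1,t_3)$ defines a section over $\Delta^3$. It extends $G$, because $(t_1,t_3)$ lies in $\Lambda^2_1$ whenever $(t_1,t_2,t_3)$ lies in $K$.

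The face $G'(t,s,s)$ witnesses $(k\circ g)\circ_\sigma f$, and the face $G'(t,t,s)$ witnesses $k\circ h$. They have the same diagonal, which proves the identity. The last claim follows from $2$-out-of-$3$ for equivalences.
\end{proof}

\subsection{Cocartesian families}

\begin{defn}[Cocartesian families, cf.~{\cite[Section 5.2]{BW}}]
A family $P:B\to\UU$ is \emph{cocartesian} if it is isoinner and every arrow $u$ of $B$ has a cocartesian lift starting at each $e:P(u0)$.
\end{defn}

\begin{prop}[Basic properties]\label{prop:basic}
Let $P$ be a cocartesian family over any type $B$.
\begin{enumerate}
\item The type of locally cocartesian lifts of $u$ starting at $e$ is contractible. Hence locally cocartesian arrows are cocartesian.
\item An arrow in a fiber is cocartesian if and only if it is invertible.
\item In a dependent $2$-simplex with cocartesian first edge, the second edge is cocartesian if and only if the diagonal is.
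\item For any $j:A\to B$ the family $P\circ j$ is cocartesian. A dependent arrow of $P\circ j$ is cocartesian if and only if it is cocartesian in $P$.
\end{enumerate}
\end{prop}

\begin{proof}
By (R4), an arrow in a fiber is locally cocartesian exactly when it is invertible. Let $f:\hom_u(e,e')$ be a cocartesian lift. Then $k\mapsto k\circ f$ is an equivalence from $\sum_z\hom_{P(u1)}(e',z)$ to the type of all lifts of $u$ starting at $e$. By Lemma~\ref{lem:cancel} for $\sigma_u$, the lift $k\circ f$ is locally cocartesian if and only if $k$ is invertible. The type of isomorphisms out of $e'$ is contractible because $P(u1)$ is Rezk. This proves (1) and (2), and (3) follows from (1) and Lemma~\ref{lem:cancel}.

For (4), the family $P\circ j$ is isoinner, and a $P$-cocartesian lift of $j\circ u$ is a cocartesian lift of $u$. Being locally cocartesian has the same meaning in both families, so (1) gives the last assertion.
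\end{proof}

We write $u_!e$ for the endpoint of the cocartesian lift of $u$ starting at $e$. By (2), $(\id_b)_!e=e$.

\begin{prop}[Covariant vs.\ cocartesian families]\label{prop:cov}
A covariant family over any type is cocartesian, and all of its dependent arrows are cocartesian.
\end{prop}

\begin{proof}
The fibers are discrete, hence Rezk, and lifts exist by definition. Fix a $2$-simplex of the base. Over each of $\Delta^2$, $\Lambda^2_0$, and $\Lambda^2_1$, evaluation of sections at $(0,0)$ is an equivalence. For the first two shapes this is Lemma~\ref{lem:covcontr}, and for the third we apply covariance to its two edges. So restriction from $\Delta^2$ to either horn is an equivalence.
\end{proof}

\subsection{Cocartesian maps}
Let $P$ be isoinner with total type $\widetilde P$. A map $X\to\widetilde P$ is \emph{cocartesian} if it sends every arrow of $X$ to a cocartesian arrow. This is a proposition. Applied to sections, it defines the subtype $\ccprod BP$ of $\prod_BP$. In a cocartesian family, constant maps are cocartesian. The next result generalizes the naturality argument of~\cite[Section 7.1]{BW}.

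\begin{prop}[Closedness of cocartesian maps under transport]\label{prop:transport}
Let $P$ be a cocartesian family, and let $x\mapsto(b_x,e_x)$ be a cocartesian map $X\to\widetilde P$. Given arrows $u_x$ with source $b_x$ for all $x:X$, the map $x\mapsto(u_x(1),(u_x)_!e_x)$ is cocartesian.
\end{prop}

\begin{proof}
Given an arrow $t\mapsto x(t)$, let $F(t,-)$ be the cocartesian lift of $u_{x(t)}$ starting at $e_{x(t)}$. In the square $F:\I^2\to\widetilde P$, the sides $F(-,0)$, $F(0,-)$, and $F(1,-)$ are cocartesian. Proposition~\ref{prop:basic}(3), applied to the simplex $(t,s)\mapsto F(t,s)$, shows that the diagonal is cocartesian. Applied to $(t,s)\mapsto F(s,t)$, it then shows that $F(-,1)$ is cocartesian.
\end{proof}

\begin{cor}\label{cor:lift}
The cocartesian lift of $u$ starting at $e$ is $t\mapsto(u_{0,t})_!e$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:transport} to the constant map $\I\to\widetilde P$ at $(u0,e)$ and the arrows $u_{0,t}$.
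\end{proof}

\section{Yoneda Lemma over arbitrary types}\label{sec:yoneda}

In~\cite{BW} the Yoneda Lemma is deduced from a result about initial elements of Rezk types. When $B$ is not Segal, $\id_b$ need not be initial in $\comma bB$. It is still the base point of a contraction, and this suffices.

\subsection{Cocartesian sections from contractions}

\begin{prop}[cf.~{\cite[Section 7.1]{BW}}]\label{prop:contr}
Let $Y$ be a type with a contraction $H$ from $y_0$, and let $Q$ be cocartesian over $Y$. Then $\ev_{y_0}:\ccprod YQ\to Q(y_0)$ is an equivalence.
\end{prop}

\begin{proof}
For $e:Q(y_0)$, the section $y\mapsto H(y)_!e$ is cocartesian by Proposition~\ref{prop:transport}. Its value at $y_0$ is $(\id_{y_0})_!e=e$. Conversely, if $\alpha$ is a cocartesian section, then $\alpha\circ H(y)$ is a cocartesian lift of $H(y)$. Hence $\alpha(y)=H(y)_!\alpha(y_0)$ for all $y$.
\end{proof}

\subsection{Dependent Yoneda Lemma and its converse}

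\begin{thm}[Yoneda Lemma over arbitrary types]\label{thm:yoneda}
Let $B$ be any type.
\begin{enumerate}
\item For every $b:B$ and every cocartesian family $Q$ over $\comma bB$, the map
\[ \ev_{\id_b}:\ccprod{\comma bB}Q\to Q(\id_b) \]
is an equivalence.
\item An isoinner family $P:B\to\UU$ is cocartesian if and only if, for every $b:B$, the map
\[ \ev_{\id_b}:\ccprod{u:\comma bB}P(u1)\to P(b) \]
is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:contr} and Example~\ref{ex:contr}. With Proposition~\ref{prop:basic}(4), it gives one direction of (2).

For the converse, let $u$ be an arrow with source $b$ and let $e:P(b)$. Take the cocartesian section $\alpha$ over $\comma bB$ with $\alpha(\id_b)=e$. The arrow $\tilde u(t)\defeq u_{0,t}$ of $\comma bB$ lies over $u$. So $f\defeq\alpha\circ\tilde u$ is a lift of $u$ starting at $e$, and it is cocartesian in the family over $\comma bB$. Every $2$-simplex $\sigma$ of $B$ with first edge $u$ lifts to the simplex
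\[ \tilde\sigma(t,s)\defeq\lambda r.\,\sigma(t\wedge r,s\wedge r) \]
of $\comma bB$, whose first edge is $\tilde u$. The map \eqref{eq:cocart} for $\sigma$ is the map \eqref{eq:cocart} for $\tilde\sigma$. Hence $f$ is cocartesian in $P$.
\end{proof}

\section{Yoneda Lemma along initial maps}\label{sec:initial}

We turn to statement \eqref{eq:Y}. An extension of a cocartesian section along an initial map is always unique, so the issue is existence. We describe the obstruction over Segal bases, and then identify the principle that removes it over all bases.

\subsection{Definition and basic properties}

\begin{defn}[Initial and cocartesian-initial maps]
A map $j:A\to B$ is \emph{initial} if restriction $\prod_BD\to\prod_A(D\circ j)$ is an equivalence for every covariant $D$. It is \emph{cocartesian-initial} if $j^*:\ccprod BQ\to\ccprod A(Q\circ j)$ is an equivalence for every cocartesian $Q$.
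\end{defn}

By Proposition~\ref{prop:cov}, cocartesian-initial maps are initial. A map $A\to\unit$ is initial exactly when $A$ is weakly contractible.

\begin{prop}[Full faithfulness]\label{prop:ff}
Let $j:A\to B$ be an initial map of arbitrary types, and let $Q$ be cocartesian over $B$. If $\alpha$ is a cocartesian section and $\beta$ is any section, then
\[ \hom(\alpha,\beta)\to\hom(\alpha j,\beta j) \]
is an equivalence. Moreover, $j^*:\ccprod BQ\to\ccprod A(Q\circ j)$ is an embedding.
\end{prop}

\begin{proof}
The family $D(b)\defeq\hom_{Q(b)}(\alpha b,\beta b)$ has discrete fibers by (R2). For $u:b\to b'$ consider the maps
\[ D(b)\xrightarrow{\ (\beta u)\circ-\ }\hom_u(\alpha b,\beta b')\xleftarrow{\ -\circ(\alpha u)\ }D(b'), \]
where the first composite is formed over the simplex $(t,s)\mapsto u(s)$. The second map is an equivalence because $\alpha u$ is cocartesian. The first is an equivalence when $u$ is constant. By Lemma~\ref{lem:transport}, $D$ is covariant. Initiality of $j$ and function extensionality give the first claim.

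If $\beta$ is cocartesian as well, then $\alpha b'=u_!\alpha b$ and $\beta b'=u_!\beta b$. Applying $u_!$ therefore gives a map $(\alpha b=\beta b)\to(\alpha b'=\beta b')$, which is an equivalence when $u$ is constant. By (R2) and Lemma~\ref{lem:transport}, the family $b\mapsto(\alpha b=\beta b)$ is covariant. So $(\alpha=\beta)\to(\alpha j=\beta j)$ is an equivalence.
\end{proof}

\subsection{Initial maps into Segal types}
For $j:A\to B$, a cocartesian family $Q$ over $B$, and $\alpha:\ccprod A(Q\circ j)$, define
\[ \theta_b:\comma jb\to Q(b),\qquad\theta_b(a,v)\defeq v_!\,\alpha(a). \]
The total map $\theta:\sum_b(\comma jb)\to\widetilde Q$ is cocartesian by Proposition~\ref{prop:transport}. Hence every $\theta_b$ is inverting, by Proposition~\ref{prop:basic}(2).

\begin{thm}[Extension over Segal bases, cf.~{\cite[Theorem 4.1.3.1]{HTT}, \cite[Theorem 5.13]{GWB25}}]\label{thm:segal}
Let $B$ be a Segal type and $j:A\to B$ any map.
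\begin{enumerate}
\item The map $j$ is initial if and only if $\comma jb$ is weakly contractible for all $b:B$.
\item In that case, a cocartesian section $\alpha$ of $Q\circ j$ is in the image of $j^*$ if and only if all the maps $\theta_b$ are constant.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $j$ is initial. For $b:B$ and a discrete type $Y$, let $D(x)\defeq(\hom_B(x,b)\to Y)$. This family is covariant by Lemma~\ref{lem:transport}, with $u_*\varphi\defeq\varphi(-\circ u)$. Its sections over $B$ and over $A$ are the maps $\comma Bb\to Y$ and $\comma jb\to Y$, respectively. Since $\comma Bb$ is weakly contractible by Example~\ref{ex:contr}, the map $\cst:Y\to Y^{\comma jb}$ is an equivalence.

Now suppose that all $\comma jb$ are weakly contractible, and let $Q$ be cocartesian. The type
\[ K_\alpha(b)\defeq\sum_{c:Q(b)}\ \prod_{z:\comma jb}(\theta_b(z)=c) \]
is the proposition that $\theta_b$ is constant. If $\alpha=\beta j$ with $\beta$ cocartesian, then $v_!\beta(ja)=\beta(b)$ for all $(a,v)$. So $\beta(b)$ gives an element of $K_\alpha(b)$.

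Conversely, given elements of all $K_\alpha(b)$, their first components form a section $\beta$, and $\beta(ja)=\theta_{ja}(a,\id_{ja})=\alpha(a)$. Let $u$ be an arrow of $B$. To prove the proposition that $\beta u$ is cocartesian, we may choose $(a,v):\comma j{u(0)}$. Then $r\mapsto(u(r),a,u_{0,r}\circ v)$ is an arrow of $\sum_b(\comma jb)$ whose image under $\theta$ is $\beta u$. So $\beta u$ is cocartesian.

Since $K_\alpha(b)$ is a proposition, the two constructions are mutually inverse. Thus $j^*$ is an equivalence onto the subtype of those $\alpha$ for which all $\theta_b$ are constant, which is (2). If $Q$ is covariant, its fibers are discrete and this condition is automatic. Hence $j$ is initial.
\end{proof}

\begin{cor}
Let $B$ be Segal. If each $\comma jb$ has a contraction from or to some point, then $j$ is cocartesian-initial. In particular, left adjoints between Segal types are cocartesian-initial.
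\end{cor}

\begin{proof}
Such types are weakly contractible, and inverting maps on them are constant. If $j\dashv r$, then $\comma jb\simeq\comma A{r(b)}$, which has a contraction by Example~\ref{ex:contr}.
\end{proof}

\subsection{A directed infinite join}\label{ssec:join}
We will replace each inhabited fiber of a map by a weakly contractible type, in such a way that every arrow of the new total type comes from an arrow of the old one. This uses a mild condition on the interval.

\begin{defn}[Irreversibility]
The interval is \emph{irreversible} if there is no $\rho:\I\to\I$ with $\rho(0)=1$ and $\rho(1)=0$.
\end{defn}

\begin{lem}\label{lem:irrev}
Let $\I$ be irreversible. If $\varphi:\I\to\I$ satisfies $\varphi(0)=1$, then $\varphi(t)\neq0$ for all $t$. Moreover, $\N$ is discrete.
\end{lem}

\begin{proof}
If $\varphi(t)=0$, then $\varphi_{0,t}$ is an arrow from $1$ to $0$. Given $n:\I\to\N$, define $\varphi(t)$ to be $1$ if $n(t)=n(0)$ and $0$ otherwise. The first claim and decidability of equality in $\N$ show that $n$ is constant.
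\end{proof}

\begin{defn}[Directed infinite join, cf.~\cite{Mil}]
For a type $S$, put
\[ \Sl(S)\defeq\sum_{w:\I}\big((w\neq0)\to S\big), \]
and call $w$ the \emph{weight} of a slot. Let $M(S)$ be the subtype of $\N\to\Sl(S)$ consisting of the sequences $(w_n,x_n)_n$ such that
\[ \exists n.\ w_n=1\qquad\text{and}\qquad\exists N.\ \forall n\ge N.\ w_n=0. \]
\end{defn}

\begin{lem}\label{lem:Mcontr}
If $S$ is merely inhabited, then $M(S)$ is weakly contractible.
\end{lem}

\begin{proof}
The claim is a proposition, so fix $x:S$. Let $M_N\subseteq M(S)$ consist of the sequences with $w_n=0$ for all $n\ge N$. There is a unique slot of weight $0$. Let $e_N:M_{N+1}$ have $(1,\cst(x))$ in position $N$ and weight $0$ elsewhere.

For $t:\I$ we define $H_t,K_t:M_N\to M_{N+1}$. The map $H_t$ puts $(t,\cst(x))$ in position $N$ and changes nothing else. The map $K_t$ puts $(1,\cst(x))$ in position $N$. In every other position it replaces $w_n$ by $w_n\wedge t$ and restricts $x_n$ along the implication $(w_n\wedge t\neq0)\to(w_n\neq0)$. Both maps produce sequences with some weight equal to $1$. Furthermore, $H_0$ is the inclusion, $H_1=K_1$, and $K_0=\cst(e_N)$.

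Let $D$ be discrete. These homotopies show that restriction $D^{M_{N+1}}\to D^{M_N}$ is homotopic to $\cst\circ\ev_{e_N}$. As $M(S)$ is the sequential colimit of the $M_N$, the type $D^{M(S)}$ is the limit of the tower
\[ \cdots\xrightarrow{\cst}D^{M_2}\xrightarrow{\ev_{e_1}}D\xrightarrow{\cst}D^{M_1}\xrightarrow{\ev_{e_0}}D\xrightarrow{\cst}D^{M_0}. \]
The composites between successive copies of $D$ are identities. Therefore $\ev_{e_0}:D^{M(S)}\to D$ is an equivalence, and so is its section $\cst$.
\end{proof}

\begin{lem}\label{lem:Marrow}
Let $\I$ be irreversible, let $f:X\to C$ be inverting, and let $\gamma$ be an arrow of $C$. If the family $t\mapsto M(\fib_f(\gamma t))$ has a section, then $\gamma$ is invertible.
\end{lem}

\begin{proof}
Write the section as $(w_n(t),x_n(t))_n$. Invertibility is a proposition, so we may choose $n$ with $w_n(0)=1$. By Lemma~\ref{lem:irrev}, $w_n(t)\neq0$ for all $t$. Hence $x_n$ is an arrow of $X$ whose image under $f$ is $\gamma$.
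\end{proof}

\subsection{Characterization of the general Yoneda Lemma}

\begin{thm}[Yoneda Lemma along initial maps]\label{thm:main}
Let $\I$ be irreversible. Then the following are equivalent:
\begin{enumerate}
\item Statement \eqref{eq:Y}: every initial map between arbitrary types is cocartesian-initial.
\item Every inverting map from a weakly contractible type to a Rezk type is constant.
\item The image principle: every inverting map into a Rezk type has discrete image.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. If $W$ is weakly contractible, then $W\to\unit$ is initial. A Rezk type $C$ is a cocartesian family over $\unit$. By Proposition~\ref{prop:basic}, its cocartesian sections over $\unit$ are the elements of $C$, and those over $W$ are the inverting maps $W\to C$. So (2) is the case $B=\unit$ of (1).

\smallskip
$(2)\Rightarrow(3)$. Let $f:X\to C$ be inverting, and let $\gamma$ be an arrow of $\im f$. By Lemma~\ref{lem:Mcontr}, each $M(\fib_f(\gamma t))$ is weakly contractible. Hence so is
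\[ W\defeq\sum_{t:\I}M(\fib_f(\gamma t)). \]
An arrow of $W$ consists of a map $\varphi:\I\to\I$ and a section of $t\mapsto M(\fib_f(\gamma\varphi t))$. By Lemma~\ref{lem:Marrow}, the map $W\to C$ given by $(t,z)\mapsto\gamma(t)$ is therefore inverting. By (2) it is constant, with some value $c$. This gives, for all $t$, a map
\[ M(\fib_f(\gamma t))\to(\gamma t=c). \]
Its domain is weakly contractible and its codomain is discrete, so we obtain $\prod_t(\gamma t=c)$. Thus $\gamma$ is invertible in $C$, and $\im f$ is discrete by (R3).

\smallskip
$(3)\Rightarrow(1)$. Let $j:A\to B$ be initial, and let $Q$ be cocartesian with projection $\pi:\widetilde Q\to B$. By Proposition~\ref{prop:ff}, it suffices to extend a given cocartesian section $\alpha$ of $Q\circ j$. We will show that $\alpha$ generates a covariant subfamily of $Q$ under transport.

Define types $X_n$ and maps $g_n:X_n\to\widetilde Q$ recursively by
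\begin{align*}
X_0&\defeq A, & g_0(a)&\defeq(ja,\alpha a),\\
X_{n+1}&\defeq\sum_{x:X_n}\comma{\pi(g_nx)}B, & g_{n+1}(x,u)&\defeq(u1,\,u_!(g_nx)).
\end{align*}
Each $g_n$ is cocartesian, by induction and Proposition~\ref{prop:transport}. Since $\N$ is discrete, every arrow of $\sum_nX_n$ lies in a single summand. So the combined map $g:\sum_nX_n\to\widetilde Q$ is cocartesian. By Proposition~\ref{prop:basic}(2), the induced map $\fib_{\pi g}(b)\to Q(b)$ is inverting for every $b$.

Let $D(b)\subseteq Q(b)$ be the image of this map. It is discrete by (3). By construction, $u_!$ maps $D(u0)$ into $D(u1)$. So $D$ is covariant by Lemma~\ref{lem:transport}. The section $\alpha$ takes values in $D$, and by initiality of $j$ it extends to a section $\beta$ of $D$ over $B$.

It remains to see that $\beta$ is cocartesian as a section of $Q$. For an arrow $u$, the $Q$-cocartesian lift starting at $\beta(u0)$ is $t\mapsto(u_{0,t})_!\beta(u0)$, by Corollary~\ref{cor:lift}. This lift lies in $D$, and so does the lift $\beta\circ u$. They have the same source, so they are equal by covariance of $D$.
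\end{proof}

\begin{rem}[Reversible intervals]
If there is an arrow $\rho$ from $1$ to $0$ in $\I$, all three statements hold for a trivial reason. For an arrow $f$ in a Segal type, the simplices $f(t\wedge\rho s)$ and $f(\rho t\vee s)$ exhibit the composites of $f$ and $f\rho$ as $t\mapsto f(t\wedge\rho t)$ and $t\mapsto f(\rho t\vee t)$. Taking the meet, respectively the join, of the argument with a parameter $r:\I$ connects these composites to identities. By (R2) they are identities, so $f$ is invertible. Hence all Rezk types are discrete, and all cocartesian families are covariant by Lemma~\ref{lem:transport}.
\end{rem}

\section{Semantics and independence}\label{sec:models}

We derive the image principle from a choice principle that holds in simplicial objects. We then give a presheaf model in which the image principle fails.

\subsection{Local choice}\label{ssec:choice}

\begin{defn}[Local choice, cf.~\cite{CCH,Wil}]
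The interval satisfies \emph{local choice} if, for every $P:\I\to\UU$ with merely inhabited fibers, there merely exist elements $0=a_0\le\dots\le a_n=1$ and a section of $P$ over each of the subtypes $\{t\mid a_{i-1}\le t\le a_i\}$.
\end{defn}

The sections are not required to agree on overlaps.

\begin{prop}\label{prop:choice}
Local choice implies the image principle.
\end{prop}

\begin{proof}
Let $f:X\to C$ be inverting and let $\gamma$ be an arrow of $\im f$. Apply local choice to $t\mapsto\fib_f(\gamma t)$. Each $\gamma_{a_{i-1},a_i}$ then lifts to $X$, so it is invertible in $C$. For $a\le b\le c$ in $\I$, the simplex $(t,s)\mapsto\gamma(a\vee(t\wedge b)\vee(s\wedge c))$ witnesses $\gamma_{a,c}=\gamma_{b,c}\circ\gamma_{a,b}$. Hence $\gamma=\gamma_{0,1}$ is a composite of isomorphisms, and (R3) applies.
\end{proof}

\subsection{Semantics in simplicial objects}\label{ssec:standard}
We use the interpretation of homotopy type theory in a Grothendieck $\infty$-topos~\cite{Shu,LS}. Types in context are objects of slices, dependent products are pushforwards, and surjections are effective epimorphisms. Any $0$-truncated totally ordered object with distinct endpoints extends this to a model of sHoTT. The intended models are the $\infty$-toposes $\Fun(\Delta^{\mathrm{op}},\mathcal E)$ with $\I=\Delta^1$, for $\mathcal E$ a Grothendieck $\infty$-topos, cf.~\cite[Appendix A]{RS17}.

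\begin{thm}[Validity in simplicial objects]\label{thm:standard}
In $\Fun(\Delta^{\mathrm{op}},\mathcal E)$ the interval is irreversible and satisfies local choice. Consequently \eqref{eq:Y} holds in this model.
\end{thm}

\begin{proof}
A proposition in a context $\Gamma$ can be verified after pulling back along a jointly effective epimorphic family, such as the maps $\Gamma_k\times\Delta^k\to\Gamma$. So we may assume $\Gamma=S\times\Delta^k$, where $S\in\mathcal E$ is regarded as a constant simplicial object.

An arrow from $1$ to $0$ in this context restricts, at a vertex of $\Delta^k$, to a map $S\times\Delta^1\to\Delta^1$ exchanging the endpoints. This is a map from $S$ to the empty set of monotone maps $[1]\to[1]$ that exchange $0$ and $1$. So $\Gamma$ is initial, which proves irreversibility.

A family over $\I$ with merely inhabited fibers is an effective epimorphism $E\to S\times\Delta^k\times\Delta^1$. Let $0=a_0\le a_1\le\dots\le a_{k+1}=1$ consist of the coordinates $\Delta^k\to\Delta^1$ in increasing order, together with the endpoints. The subobject of $\Delta^k\times\Delta^1$ given by $a_{i-1}\le t\le a_i$ is one of the $k+1$ top simplices of the prism, and is isomorphic to $\Delta^{k+1}$. It determines a map
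\[ S\to(S\times\Delta^k\times\Delta^1)_{k+1} \]
in $\mathcal E$. Effective epimorphisms of simplicial objects are levelwise, so pulling back $E_{k+1}$ along this map gives an effective epimorphism $S_i\to S$. After replacing $S$ by the cover $S_1\times_S\dots\times_SS_{k+1}$, the family has a section over each of these subobjects. This proves local choice.

The last claim follows from Proposition~\ref{prop:choice} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{A presheaf model}\label{ssec:presheaf}
Let $\mathcal A$ be the following category. An object $c=(J,S)$ is a surjection $S\to J$ from a finite set onto a finite total order with at least two elements. A morphism is a commutative square whose component $J\to J'$ is monotone and preserves the least and greatest elements. In the $\infty$-topos $\mathcal X$ of functors from $\mathcal A$ to spaces, define
\[ \I(J,S)\defeq J,\qquad X(J,S)\defeq S. \]
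The axioms for the interval hold objectwise, so $\mathcal X$ is a model of sHoTT. The structure maps form a surjection $p:X\to\I$.

\begin{prop}[Arrows in the presheaf model]\label{prop:model}
The following hold in $\mathcal X$.
\begin{enumerate}
\item The type $X$ is discrete.
\item Phoa's principle: every map $\I\to\I$ has the form $t\mapsto a\vee(t\wedge b)$ with $a\le b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be set-valued and $c=(J,S)$, with $J=\{a_0<\dots<a_m\}$. An element $\varphi\in Y^\I(c)$ is a natural family of elements $\varphi(g,t)\in Y(c')$, indexed by morphisms $g:c\to c'=(J',S')$ and elements $t\in J'$.

For $1\le i\le m$, form $c_i$ by adjoining to $J$ an element $\tau$ strictly between $a_{i-1}$ and $a_i$, and adjoining to $S$ one element $\xi$ over $\tau$. Let $\iota_i:c\to c_i$ be the inclusion, and put $v_i\defeq\varphi(\iota_i,\tau)$.

Every pair $(g,t)$ satisfies $g(a_{i-1})\le t\le g(a_i)$ for some $i$. For any such $i$, surjectivity of $S'\to J'$ lets us extend $g$ to $\bar g:c_i\to c'$ with $\bar g(\tau)=t$. By naturality,
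\begin{equation}\label{eq:nat}
\varphi(g,t)=\bar g(v_i).
\end{equation}
In particular, write $y_i\defeq\varphi(\id_c,a_i)$. Then $y_{i-1}$ and $y_i$ are the images of $v_i$ under retractions $c_i\to c$ that send $\tau$ to $a_{i-1}$ and to $a_i$, respectively.

(1) Take $Y=X$. Adjoin to $c_i$ a second element over $\tau$. There are two morphisms from $c_i$ to the resulting object that fix $J\cup\{\tau\}$ and $S$, and they differ on $\xi$. By naturality they agree on $v_i$. Hence $v_i\in S$, and so $y_{i-1}=v_i=y_i$. All the $v_i$ are therefore one element $x\in S$, and \eqref{eq:nat} gives $\varphi(g,t)=g(x)$. This shows that $\cst:X(c)\to X^\I(c)$ is bijective.

(2) Take $Y=\I$. If $v_i\in J$, then $y_{i-1}=v_i=y_i$. If $v_i=\tau$, then $y_{i-1}=a_{i-1}$ and $y_i=a_i$. Suppose $i<k$ are indices of the second kind with none between them. Then $a_i=y_i=y_{k-1}=a_{k-1}$, so $k=i+1$. Thus the indices of the second kind form a block $l<i\le r$, possibly empty.

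If the block is nonempty, then $v_i=a_l$ for $i\le l$ and $v_i=a_r$ for $i>r$. We put $a\defeq a_l$ and $b\defeq a_r$. If it is empty, all the $v_i$ are the same element of $J$, and we take both $a$ and $b$ to be that element. In either case $v_i=a\vee(\tau\wedge b)$ for all $i$. By \eqref{eq:nat}, $\varphi(g,t)=g(a)\vee(t\wedge g(b))$.
\end{proof}

The next consequence of Phoa's principle is well known, cf.~\cite{SY,GWB25}. We include the short argument.

\begin{lem}\label{lem:phoa}
Under Phoa's principle, every map $\I\to\I$ is monotone, and $\I$ is an irreversible Rezk type.
\end{lem}

\begin{proof}
Monotonicity and irreversibility are immediate, and $\hom_\I(a,b)$ is the proposition $a\le b$. Applying the principle in each variable shows that a map $\I^2\to\I$ is determined by its four corners. By the retraction $(t,s)\mapsto(t,s\wedge t)$, a map $\Delta^2\to\I$ is then determined by its three vertices. Every chain $a\le b\le c$ is realized by $(t,s)\mapsto a\vee(t\wedge b)\vee(s\wedge c)$. So $\I^{\Delta^2}$ and $\I^{\Lambda^2_1}$ are both the set of such chains, and $\I$ is Segal. It is Rezk by antisymmetry.
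\end{proof}

\subsection{Independence}
In $\mathcal X$ the map $p$ is inverting, because its domain is discrete. Its image $\I$ is not discrete, so the image principle fails. The directed join turns this into a counterexample to \eqref{eq:Y} among Rezk types.

\begin{thm}[Independence of the general Yoneda Lemma]\label{thm:indep}
In $\mathcal X$ there is a Rezk type $Z$ such that $Z\to\unit$ is initial but not cocartesian-initial. Hence neither \eqref{eq:Y} nor its negation is derivable in sHoTT. The same holds for the restriction of \eqref{eq:Y} to maps between Rezk types.
\end{thm}

\begin{proof}
We argue internally to $\mathcal X$, using Proposition~\ref{prop:model} and Lemma~\ref{lem:phoa}. Let
\[ Z\defeq\sum_{y:\I}M(\fib_p(y)). \]
Since $p$ is surjective, Lemma~\ref{lem:Mcontr} shows that $Z$ is weakly contractible. So $Z\to\unit$ is initial. The projection $Z\to\I$ is inverting by Lemma~\ref{lem:Marrow}. It is surjective, hence not constant. Thus it is a cocartesian section over $Z$ of the constant family $\I$ that does not extend over $\unit$.

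We show that $Z$ is Rezk. The family $w\mapsto((w\neq0)\to X)$ has discrete fibers. Since arrows of $\I$ are monotone, restriction of partial elements gives it a backward transport along every arrow. By the order duals of Lemma~\ref{lem:transport} and Proposition~\ref{prop:cov}, this family is isoinner. The total type of an isoinner family over a Rezk type is Rezk~\cite[Section 4.2]{BW}. Hence $\Sl(X)$ is Rezk, and so is
\[ R\defeq\I\times(\N\to\Sl(X)). \]
Now $Z$ is the subtype of those $(y,(w_n,x_n)_n)$ in $R$ that satisfy the two conditions on weights in the definition of $M$, and such that $p(x_n)=y$ whenever $w_n\neq0$. By (R3), it suffices to show that a $2$-simplex of $R$ lies in $Z$ as soon as its horn $\Lambda^2_1$ does.

Write the components of such a simplex as $y(q)$, $w_n(q)$, and $x_n(q)$ for $q:\Delta^2$. Put $q_0\defeq(0,0)$ and $q_2\defeq(1,1)$. For every $q$ there are arrows $q_0\to q\to q_2$ in $\Delta^2$. By monotonicity,
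\[ w_n(q_0)\le w_n(q)\le w_n(q_2),\qquad y(q_0)\le y(q)\le y(q_2). \]
So the first condition on weights passes from $q_0$ to $q$, and the second passes from $q_2$ to $q$. As $Z\to\I$ is inverting, $y$ is constant on the horn, and therefore $y(q)=y(q_2)$. Finally, suppose $w_n(q)\neq0$. Then $w_n$ is nonzero along the arrow $q\to q_2$, and $x_n$ is constant along it because $X$ is discrete. Hence
\[ p(x_n(q))=p(x_n(q_2))=y(q_2)=y(q). \]
So the simplex lies in $Z$.

Thus \eqref{eq:Y} fails in $\mathcal X$ for a map between Rezk types. It holds in simplicial spaces by Theorem~\ref{thm:standard}, and independence follows.
\end{proof}

\begin{rem}[Localization at all arrows]
Every map from $Z$ to a discrete type is constant, while the inverting map $Z\to\I$ is not. So an inverting map out of $Z$ that is universal among inverting maps cannot have a discrete codomain. In other words, sHoTT does not prove that localizing a Rezk type at all of its arrows produces an $\infty$-groupoid. Adding Phoa's principle does not change this, since that principle holds in $\mathcal X$.
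\end{rem}

\end{document}
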